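\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand\C{\mathbf C}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\e{\varepsilon}

\newtheorem*{introtheorem}{Classification Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quartic forms with polynomial Legendre transform]{Quartic forms with polynomial multiplicative Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex form in $n$ variables whose multiplicative Legendre transform is again a polynomial. Etingof, Kazhdan and Polishchuk raised the problem of classifying such forms, and asked whether there are finitely many of each degree on a given vector space. The answer has been known only up to degree three. We prove that if $f$ has degree four and $n>256$, then $f$ is either a Clifford quartic form or a product of two quadratic forms in separate variables. The proof covers every $n$ apart from $40$ even values, for which the irreducible quartics remain unclassified.
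\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a form of degree $d$ on a complex vector space $V$ of dimension $n$, and suppose that the logarithmic gradient $f'/f$ is a dominant map from $V$ to $V^*$. The \textit{multiplicative Legendre transform} of $f$ is the function $f_*$ defined by
\[
f_*\bigl(f'(x)/f(x)\bigr)=1/f(x).
\]
In general $f_*$ is a multivalued algebraic function. It is rational exactly when $f$ is homaloidal, that is, when the partial derivatives of $f$ define a Cremona transformation. When $f_*$ is a polynomial we call $f$ an \textit{EKP form}, after Etingof, Kazhdan and Polishchuk~\cite{EKP}, who met these forms in their study of elementary functions with elementary Fourier transforms (see also Dolgachev~\cite{Do}).

The relative invariant of a reductive regular prehomogeneous vector space is an EKP form. Two questions were posed in~\cite[\S3.4]{EKP}. The first is whether every EKP form is a relative invariant of a prehomogeneous vector space. The second is whether the EKP forms of a given degree on $V$ fall into finitely many classes under linear equivalence.

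For $d=2$ the EKP forms are the nondegenerate quadratic forms. For $d=3$ the irreducible ones are the determinants of the four simple Jordan algebras of rank three, in $6$, $9$, $15$ and $27$ variables. This was stated in~\cite{EKP}, and complete proofs were given by Chaput and Sabatino~\cite{CS} and by Pirio and Russo~\cite{PR}. In arbitrary degree, Wei~\cite{We} has recently shown that an irreducible EKP form which is real and complete hyperbolic is a Jordan determinant.

For $d=4$ there are many more examples. Let $P_1,\dots,P_k$, $k\geq0$, be a \textit{Clifford system} on $\R^n$, that is, real symmetric matrices with $P_aP_b+P_bP_a=2\delta_{ab}I$. The associated \textit{Clifford quartic form} is
\begin{equation}\label{eq:clifford}
f(x)=(x\cdot x)^2-\sum_{a=1}^k(P_ax\cdot x)^2,
\end{equation}
where the dot is the standard bilinear product on $\C^n$. These forms are close relatives of the isoparametric polynomials of Ferus, Karcher and M\"unzner~\cite{FKM}. Faraut and Kor\'anyi~\cite[Chapter XVI]{FK} found that they satisfy local functional equations. Kogiso and Sato~\cite{KS} proved that they are EKP forms and that most of them are not prehomogeneous, so that the first question has a negative answer. The classification in degree four, and with it the second question, remained open. In this paper we settle both for all but finitely many $n$ (see Theorem~\ref{th:main} and Corollary~\ref{co:finite}).

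\begin{introtheorem}
Let $f$ be an EKP form of degree four in $n$ variables, and let $2^\kappa$ be the largest power of $2$ dividing $n$. Suppose that $n\geq32\kappa+16$, as is the case for every $n>256$. Then $f$ is linearly equivalent either to a Clifford quartic form, or to a product of two nondegenerate quadratic forms in complementary sets of variables. In particular, there are only finitely many such $f$ up to linear equivalence.
\end{introtheorem}

We also classify the reducible EKP quartics for every $n$, and an irreducible one can exist only when $n$ is even. What remains open is therefore the irreducible case for the $40$ values
\begin{equation}\label{eq:left}
\begin{gathered}
n=2,4,6,\dots,48,\qquad n=52,56,60,\dots,80,\\
n=88,\ 96,\ 104,\ 112,\ 128,\ 160,\ 192,\ 256.
\end{gathered}
\end{equation}
Some exceptions are unavoidable, since the conclusion of the theorem is false for $n=56$ and for $n=10$ (Examples~\ref{ex:56} and~\ref{ex:10}).

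We now outline the proof. Let $f$ be an irreducible EKP quartic, let $\Sigma=\{f'=0\}$ be its singular locus, and let $m$ be the codimension of $\Sigma$ in $V$. The Hessian determinant of $f$ is a constant multiple of $f^{n/2}$, and we use this identity once locally and once globally.

The local argument applies when $n\geq8m$. In Section~\ref{sec:second} we expand the identity at a general point of $\Sigma$, and find that every second fundamental form of $\Sigma$ has large rank. By the lemma of Section~\ref{sec:quadrics}, these forms make up a regular sequence. In Section~\ref{sec:squares} we deduce that $f$ is a sum of $m$ squares of quadratic forms, which generate a radical ideal. In Section~\ref{sec:sufficient} we compare the expressions so obtained for $f$ and $f_*$, and arrive at the Clifford relations.

The global argument, in Section~\ref{sec:estimate}, shows that $m\leq4\kappa+2$. On the hypersurface $f=1$ the Hessian matrix is invertible, and it changes sign when $x$ is multiplied by $\sqrt{-1}$. Since the hypersurface is $(m-2)$-connected, this gives a relation in the K-theory of a lens space, which forces $2^{\lfloor(m+1)/4\rfloor}$ to divide $n$.

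Three of our tools have precedents. Lemma~\ref{le:quadrics}, which combines an incidence variety with Serre's criterion, is the method applied by Cecil, Chi and Jensen~\cite{CCJ} to the second fundamental forms of focal submanifolds. The order by order construction in Section~\ref{sec:squares} is akin to Landsberg's generalized Monge system~\cite{La}. Divisibility arguments in the K-theory of quotients of spheres go back to Atiyah~\cite{At1}, and Buchweitz and van Straten~\cite{BvS} related matrix factorizations to the K-theory of the Milnor fiber.

\section{Legendre pairs}\label{sec:pairs}
We regard $f'(x)$ as an element of $V^*$, and the Hessian $f''(x)$ as a symmetric map $V\to V^*$. If $f$ is an EKP form and $g=f_*$, we call $(f,g)$ a \textit{Legendre pair}. Thus $g$ is a form of degree $d$ on $V^*$, the map $f'/f$ is dominant, and
\begin{equation}\label{eq:pair}
g(f'(x))=f(x)^{d-1}.
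\end{equation}
For $d\geq2$, homogeneity shows that $f'/f$ is dominant if and only if $f'$ is, that is, if and only if $\det f''\not\equiv0$. The following facts are standard (compare~\cite{EKP,CS}).

\begin{lemma}\label{le:pair}
Let $(f,g)$ be a Legendre pair of degree $d\geq2$. Then $(g,f)$ is a Legendre pair, and
\begin{equation}\label{eq:inverse}
g'(f'(x))=f(x)^{d-2}x.
\end{equation}
If $f$ is an irreducible quartic, then so is $g$, the number $n$ is even, and
\begin{equation}\label{eq:hess}
\det f''=c\,f^{n/2}\quad\text{for a constant }c\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:pair} and using Euler's relation $f''x=(d-1)f'$ gives $f''\,g'(f')=f^{d-2}f''x$, and hence~\eqref{eq:inverse}. It follows that $f(g')=g^{d-1}$ on the image of $f'$, which is dense. Differentiating~\eqref{eq:inverse} and taking determinants gives
\[
\det g''(f')\,\det f''=(d-1)^2f^{n(d-2)}.
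\]
So $\det g''\not\equiv0$, and $\det f''$ divides a power of $f$.

If $f$ is an irreducible quartic, then $\det f''$ has degree $2n$, which proves~\eqref{eq:hess}. If $g_1$ is a factor of $g$, then $g_1(f')$ divides $f^3$. Hence $3\deg g_1$ is a multiple of $4$, and $g$ is irreducible.
\end{proof}

For completeness we check that a nonzero form~\eqref{eq:clifford} is an EKP form. Put $v_0=x\cdot x$, $v_a=P_ax\cdot x$ and $\xi=v_0x-\sum v_aP_ax=\frac14f'(x)$. The Clifford relations give $\xi\cdot\xi=f(x)v_0$ and $P_a\xi\cdot\xi=-f(x)v_a$. Therefore $f(\xi)=f(x)^3$ and $\frac14f'(\xi)=f(x)^2x$, and the second equation shows that $f'$ is dominant.

For $v\in\C^m$ we write $N(v)=\sum v_a^2$, and we call $v$ \textit{null} if $N(v)=0$. Given symmetric maps $\Gamma_1,\dots,\Gamma_m$, we write $\Gamma(v)=\sum v_a\Gamma_a$. Clifford quartic forms will be recognized by means of the next lemma.

\begin{lemma}\label{le:normal}
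Let $\Gamma_a:V\to V^*$ and $\Gamma_a^*:V^*\to V$, $1\leq a\leq m$, be symmetric maps with $\Gamma^*(v)\Gamma(v)=N(v)I$ for all $v$. Then $\sum_a\langle\Gamma_ax,x\rangle^2$ is linearly equivalent to a form~\eqref{eq:clifford} with $k=m-1$.
\end{lemma}

\begin{proof}
We have $\Gamma_a^*\Gamma_b+\Gamma_b^*\Gamma_a=2\delta_{ab}I$. Choose coordinates in which $\Gamma_m=I$. Then $\Gamma_m^*=I$ and $\Gamma_a^*=-\Gamma_a$ for $a<m$. So the complex symmetric matrices $P_a=\sqrt{-1}\,\Gamma_a$, $a<m$, satisfy the Clifford relations, and the form is given by~\eqref{eq:clifford}.

The $P_a$ generate a finite subgroup of $O(n,\C)$, which is conjugate in $O(n,\C)$ to a subgroup of the maximal compact subgroup $O(n,\R)$. After this conjugation the $P_a$ are real and symmetric.
\end{proof}

\section{Reducible forms}\label{sec:reducible}

\begin{lemma}\label{le:linear}
Let $(f,g)$ be a Legendre pair of degree $3$ or $4$, and suppose that $f$ or $g$ has a linear factor. Then there are linear coordinates $(t,y)\in\C\times\C^{n-1}$ in which $f=t^kf_0(y)$, where $k\geq1$ and $f_0$ is an EKP form on $\C^{n-1}$ (a constant if $n=1$).
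\end{lemma}

\begin{proof}
If $f=t^kf_0(y)$, then $f_0'/f_0$ is dominant and $g(k/t,f_0'/f_0)=t^{-k}/f_0$. So $g$ splits in the same way, and $f_0$ is an EKP form. By symmetry it is therefore enough to split $f$ when $g$ has a linear factor.

Choose coordinates in which this factor is the coordinate dual to $t$. By~\eqref{eq:pair}, $\partial f/\partial t$ divides a power of $f$. A nonconstant polynomial in $t$ which vanishes at all the roots of its derivative has only one distinct root. Applying this for general $y$, we get
\[
f=f_1^k\,f_0(y),\qquad f_1=u(y)\,t+w(y),
\]
with $f_1$ irreducible. Moreover, every irreducible factor of $u$ divides $f_0$, because $u$ divides $\partial f/\partial t$. If $u$ is constant, we take $f_1$ as the new coordinate $t$, and we are done.

Suppose that $u$ is not constant. Since $\deg f\leq4$, we must have $k=1$, $u=l^e$ and $f_0=l^bf_2$, where $l$ is linear, $e,b\geq1$, and $l$ divides neither $f_2$ nor $w$. Let $y$ tend to a point of $\{l=0\}$ at which $wf_2\neq0$, and put $t=-bw/((b+e)l^e)$. Then $f_1=ew/(b+e)$. In
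\[
\frac{df}f=b\,\frac{dl}l+\frac{df_2}{f_2}+\frac{l^e\,dt+e\,l^{e-1}t\,dl+dw}{f_1}
\]
the two terms in $dl$ cancel. Thus $f'/f$ stays bounded while $f$ tends to $0$. This contradicts $g(f'/f)=1/f$.
\end{proof}

\begin{proposition}\label{pr:reducible}
A reducible EKP quartic is linearly equivalent to one of the following:
\begin{enumerate}
\item[(a)] the square of a nondegenerate quadratic form;
\item[(b)] a product of two nondegenerate quadratic forms in complementary sets of variables;
\item[(c)] $t\,C(y)$, where $C$ is an irreducible EKP cubic, so that $n=7$, $10$, $16$ or $28$;
\item[(d)] $t^3s$, with $n=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f$ or $g$ has a linear factor, we apply Lemma~\ref{le:linear}, and we apply it again if $f_0$ is a reducible cubic. This leads to one of (a)--(d). The values of $n$ in (c) come from~\cite[Corollary 4]{CS}.

Otherwise Lemma~\ref{le:pair} shows that $f=q_1q_2$ and $g=r_1r_2$, with irreducible quadratic factors. If $f$ or $g$ is a square, we are in case (a), so assume that neither is. Write $q_j=\langle A_jx,x\rangle$ and $r_j=\langle B_j\xi,\xi\rangle$ with $A_j,B_j$ symmetric. By~\eqref{eq:pair} we may arrange that $r_1(f')=q_1^iq_2^{3-i}$ and $r_2(f')=q_1^{3-i}q_2^i$, with $i=0$ or $1$. Then~\eqref{eq:inverse} reads $R(q_1(x),q_2(x))\,x=0$, where
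\[
R(s_1,s_2)=4(s_1^{3-i}s_2^iB_1+s_1^is_2^{3-i}B_2)(s_2A_1+s_1A_2)-s_1^2s_2^2I.
\]
For general $(s_1,s_2)$ the quadric $s_2q_1=s_1q_2$ has rank at least $3$, so it is irreducible and spans $V$. On a dense subset of it, $(q_1,q_2)$ is a nonzero multiple of $(s_1,s_2)$. Hence $R\equiv0$.

The coefficient of $s_1^2s_2^2$ rules out $i=0$. For $i=1$ we get $B_1A_2=B_2A_1=0$ and $4(B_1A_1+B_2A_2)=I$. Transposing gives $A_2B_1=A_1B_2=0$. It follows that $V=\ker A_1\oplus\ker A_2$, which is case (b).
\end{proof}

\section{Systems of quadratic forms}\label{sec:quadrics}
From here through Section~\ref{sec:sufficient}, $n$ is even. It always denotes the number of variables of $f$, and need not be the dimension of the space $E$ below.

\begin{definition}[Rank Property]\label{def:rank}
Let $q_a(x)=\langle\Gamma_ax,x\rangle$, $1\leq a\leq m$, be quadratic forms on a vector space $E$, with $\Gamma_a$ symmetric and $m\geq2$. They have the \textit{rank property} if
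\begin{enumerate}
\item[(a)] $\dim\ker\Gamma(v)\leq m$ whenever $v$ is not null, and
\item[(b)] $\dim\ker\Gamma(v)\leq n/2+m$ whenever $v\neq0$.
\end{enumerate}
Their \textit{degeneracy locus} $D$ is the set of $x\in E$ at which $dq_1,\dots,dq_m$ are linearly dependent, that is, at which $\Gamma(v)x=0$ for some $v\neq0$.
\end{definition}

We recall two facts from commutative algebra~\cite[Chapter 18]{Ei}. First, $m$ forms whose common zero set has codimension $m$ are a regular sequence, in any order, and the quotient ring is Cohen--Macaulay. Second, by Serre's criterion~\cite[Theorem 18.15]{Ei}, the ideal they generate is radical if their Jacobian matrix has rank $m$ on a dense subset of the zero set.

\begin{lemma}\label{le:quadrics}
If $q_1,\dots,q_m$ have the rank property, then
\begin{equation}\label{eq:D}
\dim D\leq n/2+2m-2.
\end{equation}
Suppose also that $\dim E>n/2+3m-2$, and let $Y$ be the common zero set of the $q_a$. Then $Y$ has pure codimension $m$, the set $Y\setminus D$ is dense in $Y$, and $q_1,\dots,q_m$ is a regular sequence generating a radical ideal.
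\end{lemma}

\begin{proof}
The set $D$ is the projection to $E$ of the incidence variety
\[
\{([v],x)\in\C P^{m-1}\times E:\Gamma(v)x=0\}.
\]
The part of this variety over the quadric $N=0$ has dimension at most $(m-2)+(n/2+m)$. The rest has dimension at most $(m-1)+m$, which is no larger. This proves~\eqref{eq:D}.

Every component of $Y$ has dimension at least $\dim E-m>\dim D$. So it has a dense set of points outside $D$, and at these points it is smooth of codimension $m$. The two facts above complete the proof.
\end{proof}

\section{Second fundamental forms of the singular locus}\label{sec:second}
In this section and the next, $f$ is any irreducible quartic satisfying~\eqref{eq:hess}. Its singular locus $\Sigma$ is a cone of codimension $m\geq2$ in $V$, and we assume that $n\geq4m$. Fix a general point $y$ on a component of $\Sigma$ of codimension $m$. Then $y\neq0$, and near $y$ the set $\Sigma$ is a manifold along which $f''$ has constant rank.

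Let $x=X(z)$ be a local holomorphic change of coordinates with Jacobian matrix $J$, and let $F=f\circ X$. By the chain rule and~\eqref{eq:hess}, the matrix
\begin{equation}\label{eq:chain}
H=F''-\sum_i\frac{\partial f}{\partial x_i}\,X_i''={}^tJf''J
\end{equation}
has determinant $c(\det J)^2F^{n/2}$.

\begin{lemma}\label{le:morse}
The rank of $f''(y)$ is $m$.
\end{lemma}

\begin{proof}
Both $f$ and $df$ vanish on $\Sigma$, so this rank $\rho$ is at most $m$. Suppose that $\rho<m$. The Morse lemma with parameters gives coordinates $(u,w,z)\in\C^{n-m}\times\C^\rho\times\C^{m-\rho}$ centered at $y$, in which $\Sigma=\{w=0,\ z=0\}$ and
\[
F=w_1^2+\dots+w_\rho^2+R(u,z).
\]
As the rank is constant along $\Sigma$, the function $R$ lies in the ideal $(z)^3$. It is not zero, for otherwise $\Sigma$ would contain $\{w=0\}$. Let $p\geq3$ be the largest integer with $R\in(z)^p$, and choose $u_0,z_0$ such that $R(u_0,\e z_0)$ has order exactly $p$ in $\e$.

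Along the curve $(u_0,0,\e z_0)$ we have $dF=O(\e^{p-1})$, and so $H=F''+O(\e^{p-1})$. Hence the $n-m$ rows of $H$ belonging to $u$ are $O(\e^{p-1})$, and the rows belonging to $z$ are $O(\e)$. On the other hand, $\det H$ has order exactly $pn/2$. Therefore
\[
\frac{pn}2>(p-1)(n-m)\geq\frac{3(p-1)n}4\geq\frac{pn}2,
\]
which is absurd.
\end{proof}

The tangent space $T$ of $\Sigma$ at $y$ contains $y$. By Lemma~\ref{le:morse} we can choose linear coordinates $(t,\tau,\nu)\in\C\times\C^{n-m-1}\times\C^m$ on $V$ such that $y=(1,0,0)$, $T=\{\nu=0\}$, and the quadratic term of $f$ at $y$ is $N(\nu)$. Near $y$, the cone $\Sigma$ is a graph
\begin{equation}\label{eq:graph}
\nu=t\,h(\tau/t),\qquad h_a(\tau)=p_a(\tau)+O(|\tau|^3),
\end{equation}
where the $p_a$ are quadratic forms. Regarded as forms on $T$ which do not involve $t$, they are the \textit{second fundamental forms} of $\Sigma$ at $y$.

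\begin{proposition}\label{pr:second}
The forms $p_1,\dots,p_m$ on $T$ have the rank property. If $n\geq8m$, they are a regular sequence.
\end{proposition}

\begin{proof}
Let $S_a$ be the symmetric matrix of $p_a$, of size $n-m$. We use the coordinates $u=(t-1,\tau)$ and $w=\nu-t\,h(\tau/t)$, for which $\det J=1$. Then $F\in(w)^2$, and the quadratic term of $F$ is $N(w)$. At the point $u=0$, $w=\e v$, formula~\eqref{eq:chain} gives
\[
H=\begin{pmatrix}-4\e S(v)+O(\e^2)&O(\e)\\ O(\e)&2I+O(\e)\end{pmatrix},
\]
while $F=\e^2N(v)+O(\e^3)$. Take the Schur complement of the lower right block and divide it by $-4\e$. We obtain
\begin{equation}\label{eq:schur}
\det\bigl(S(v)+\e B(\e,v)\bigr)=c_1\e^mN(v)^{n/2}+O(\e^{m+1}).
\end{equation}
Here $c_1\neq0$, and $B$ is a matrix of power series in $\e$ whose coefficients are polynomials in $v$.

Comparing the coefficients of $\e^m$ in~\eqref{eq:schur}, we see that $N^{n/2}$ lies in the ideal of $\C[v]$ generated by the minors of $S(v)$ of size $n-2m$. Suppose that $\dim\ker S(v_0)=m+s$ with $s>0$. Then $S(v_0)$ has rank $n-2m-s$, so each of these minors vanishes to order at least $s$ at $v_0$. But $N^{n/2}$ has order $0$ at a vector which is not null, and order $n/2$ at a nonzero null vector. This proves the rank property.

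If $n\geq8m$, then $\dim T=n-m>n/2+3m-2$, and Lemma~\ref{le:quadrics} applies.
\end{proof}

\section{Sums of squares}\label{sec:squares}

\begin{proposition}\label{pr:squares}
Let $f$ be an irreducible quartic satisfying~\eqref{eq:hess}, with $n\geq8m$. Then there are quadratic forms $q_1,\dots,q_m$ on $V$, which vanish at $y$ and have independent differentials there, such that
\[
f=q_1^2+\dots+q_m^2.
\]
\end{proposition}

\begin{proof}
We work in the hyperplane $t=1$, where $f$ is a polynomial of degree at most $4$ in $(\tau,\nu)$. Give each $\tau_i$ weight $1$ and each $\nu_a$ weight $2$. By induction on $k\geq5$ we construct polynomials $q_a$ of degree at most $2$ such that
\begin{enumerate}
\item[(i)] all terms of $q_a-(\nu_a-p_a)$ have weight at least $3$, and
\item[(ii)] all terms of $G=f-\sum q_a^2$ have weight at least $k$.
\end{enumerate}
Since $f$ lies in the square of the ideal $(\nu-h(\tau))$ and has quadratic term $N(\nu)$, the choice $q_a=\nu_a-p_a$ serves for $k=5$.

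Assume (i) and (ii), and let $G_k$ be the part of $G$ of weight $k$. We restrict to $\Sigma$ by substituting $\nu=h(\tau)$. On $\Sigma$ we have
\[
0=\frac{\partial f}{\partial\nu_b}=2\sum_aq_a\frac{\partial q_a}{\partial\nu_b}+\frac{\partial G}{\partial\nu_b}.
\]
The matrix $(\partial q_a/\partial\nu_b)$ is the identity at $y$, and the last term is $O(|\tau|^{k-2})$. Hence $q_a=O(|\tau|^{k-2})$ on $\Sigma$. As $f$ vanishes on $\Sigma$, it follows that $G=O(|\tau|^{2k-4})$ there. Since $2k-4>k$, we conclude that
\begin{equation}\label{eq:Gk}
G_k(\tau,p(\tau))=0.
\end{equation}

Let $\tilde G_k=t^4G_k(\tau/t,\nu/t)$, which is a quartic form, and let $\mathcal I$ be the ideal of $\C[t,\tau,\nu]$ generated by the forms $t\nu_a-p_a$. By~\eqref{eq:Gk}, some power of $t$ multiplies $\tilde G_k$ into $\mathcal I$. By Proposition~\ref{pr:second}, the $m+1$ forms $t\nu_a-p_a$ and $t$ have a common zero set of codimension $m+1$. So $t$ is not a zero divisor modulo $\mathcal I$, and $\tilde G_k\in\mathcal I$. Setting $t=1$ and taking the part of weight $k$, we get
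\[
G_k=2\sum_a(\nu_a-p_a)\beta_a,
\]
where each $\beta_a$ has degree at most $2$ and is of pure weight $k-2$. Replace $q_a$ by $q_a+\beta_a$. Then (i) still holds, and $G$ becomes $G-2\sum q_a\beta_a-\sum\beta_a^2$, whose terms have weight at least $k+1$. This completes the induction.

A polynomial of degree at most $4$ has no terms of weight greater than $8$, so $G=0$ when $k=9$. It remains only to homogenize the $q_a$.
\end{proof}

\begin{corollary}\label{co:radical}
The forms $q_1,\dots,q_m$ have the rank property, and all the conclusions of Lemma~\ref{le:quadrics} hold for them.
\end{corollary}

\begin{proof}
Write $q_a=\langle\Gamma_ax,x\rangle$, and let $v\neq0$. The map $q=(q_1,\dots,q_m)$ is a submersion near $y$. So there are a point $x$ near $y$ and an $\e\neq0$ with $q(x)=\e v$. At this point $f'(x)\neq0$, $f(x)=\e^2N(v)$, and
\[
f''(x)=4\e\,\Gamma(v)+8\sum_a\Gamma_ax\otimes\Gamma_ax.
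\]
The corank of $f''(x)$ is at most the order of vanishing of $\det f''$ at $x$. By~\eqref{eq:hess}, this order is $0$ if $v$ is not null, and $n/2$ if $v$ is null. The last sum has rank at most $m$, and the rank property follows. Finally, $\dim V=n>n/2+3m-2$.
\end{proof}

\section{A sufficient condition to be a Clifford quartic form}\label{sec:sufficient}

\begin{theorem}\label{th:sufficient}
Let $(f,g)$ be a Legendre pair of irreducible quartics whose singular loci have codimensions $m$ and $m_*$. If $n\geq8m$ and $n\geq8m_*$, then $f$ is linearly equivalent to a Clifford quartic form.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:pair}, the results of Section~\ref{sec:squares} apply to both $f$ and $g$. Write
\begin{align*}
f&=\sum_{a=1}^mq_a^2,&q_a(x)&=\langle\Gamma_ax,x\rangle,\\
g&=\sum_{b=1}^{m_*}r_b^2,&r_b(\xi)&=\langle\Delta_b\xi,\xi\rangle.
\end{align*}
Note that $m\geq3$, since $f$ is irreducible. Let $Y=q^{-1}(0)$, and let $D\subset V$ and $D_*\subset V^*$ be the degeneracy loci of the two systems. For $v\in\C^m$ define a quadratic map $\rho_v:V\to\C^{m_*}$ by $\rho_v(x)=256\,r(\Gamma(v)x)$. Since $f'(x)=4\Gamma(q(x))x$ and $g'(\xi)=4\Delta(r(\xi))\xi$, equation~\eqref{eq:inverse} says that
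\[
\Delta(\rho_v(x))\,\Gamma(v)x=N(v)^2x\quad\text{whenever }q(x)=v.
\]
Fix a vector $v$ which is not null, and a point $x_0\in Y\setminus D$. Since $q$ is a submersion at $x_0$, there are points $x_\e$ with $q(x_\e)=\e^2v$ which tend to $x_0$ as $\e\to0$. Applying the last equation to $x_\e/\e$, we get
\begin{equation}\label{eq:eps}
\Delta(\rho_v(x_\e))\,\Gamma(v)x_\e=\e^2N(v)^2x_\e.
\end{equation}
The rest of the proof has three steps.

\textbf{(I).} \textit{We have $\rho_v=M(v)q$, where $M(v)$ is an $m_*\times m$ matrix of quadratic forms in $v$.}

Letting $\e\to0$ in~\eqref{eq:eps} gives $\Delta(\rho_v(x_0))\Gamma(v)x_0=0$. So either $\rho_v(x_0)=0$ or $\Gamma(v)x_0\in D_*$. By~\eqref{eq:D} and the rank property,
\[
\dim\Gamma(v)^{-1}(D_*)\leq(n/2+2m_*-2)+m<n-m.
\]
Every component of $Y$ has dimension $n-m$, so $\rho_v$ vanishes on $Y$. The ideal $(q_1,\dots,q_m)$ is radical, and hence the components of $\rho_v$ are linear combinations of the $q_a$. The $q_a$ are linearly independent and $\rho_v$ is quadratic in $v$, so the coefficients are quadratic forms in $v$.

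\textbf{(II).} \textit{The cubic map $w(v)=M(v)v$ satisfies}
\begin{equation}\label{eq:square}
\Delta(w(v))\,\Gamma(v)=N(v)^2I.
\end{equation}

By (I) we have $\rho_v(x_\e)=\e^2w(v)$. Divide~\eqref{eq:eps} by $\e^2$ and let $\e\to0$. We find that the two sides of~\eqref{eq:square} agree on $Y\setminus D$, and hence on $Y$. The ideal of $Y$ contains no nonzero linear form, so $Y$ spans $V$. This proves~\eqref{eq:square} when $v$ is not null, and therefore for all $v$.

\textbf{(III).} \textit{The map $w$ vanishes on all null vectors.}

The form $N$ is irreducible, so~\eqref{eq:square} shows that $\det\Gamma(v)$ is a nonzero constant multiple of $N(v)^{n/2}$. Suppose that $v_0$ is null and $w(v_0)\neq0$. Choose a line $v(s)$ with $v(0)=v_0$ such that $N(v(s))$ has a simple zero at $s=0$. Let $\operatorname{diag}(s^{e_1},\dots,s^{e_n})$ be the Smith normal form of $\Gamma(v(s))$ over $\C[[s]]$. Then $e_i\geq0$ and $\sum e_i=n/2$.

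By~\eqref{eq:square}, the matrix $s^2\Gamma(v(s))^{-1}$ is regular at $s=0$, and its value there is a nonzero multiple of $\Delta(w(v_0))$. The rank of this value is the number of $i$ with $e_i=2$, which is at most $n/4$. But the rank property for $r_1,\dots,r_{m_*}$ shows that $\Delta(w(v_0))$ has rank at least $n/2-m_*>n/4$. This contradiction proves (III).

Thus $w(v)=N(v)Lv$ for a linear map $L$. If we put $\Gamma^*(v)=\Delta(Lv)$, then~\eqref{eq:square} becomes $\Gamma^*(v)\Gamma(v)=N(v)I$. The theorem follows from Lemma~\ref{le:normal}.
\end{proof}

\section{The classification theorem}\label{sec:main}
To apply Theorem~\ref{th:sufficient} we need to know that the singular locus is large. This is the content of the following estimate, whose proof we postpone to the next section.

\begin{proposition}\label{pr:estimate}
Let $f$ be a quartic form in $n$ variables such that $f''(x)$ is invertible whenever $f(x)\neq0$. If $\{f'=0\}$ has codimension $m$, then $2^{\lfloor(m+1)/4\rfloor}$ divides $n$.
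\end{proposition}

\begin{theorem}[Classification]\label{th:main}
Let $2^\kappa$ be the largest power of $2$ dividing $n$, and suppose that $n\geq32\kappa+16$. Up to linear equivalence, the EKP quartics in $n$ variables are exactly the nonzero Clifford quartic forms and the products of two nondegenerate quadratic forms in complementary sets of variables.
\end{theorem}

\begin{proof}
We saw in Section~\ref{sec:pairs} that nonzero Clifford quartic forms are EKP forms. So are the products, since the transform of a product in separate variables is the product of the transforms.

Conversely, let $(f,g)$ be a Legendre pair of quartics. If $f$ is reducible, we use Proposition~\ref{pr:reducible}. The hypothesis on $n$ excludes cases (c) and (d), and case (a) is~\eqref{eq:clifford} with $k=0$.

If $f$ is irreducible, then Lemma~\ref{le:pair} allows us to apply Proposition~\ref{pr:estimate} to $f$ and to $g$. So $m$ and $m_*$ are at most $4\kappa+2\leq n/8$, and Theorem~\ref{th:sufficient} applies.
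\end{proof}

The hypothesis holds for every $n>256$. For $\kappa\leq7$ this is clear, for $\kappa=8$ we have $n\geq768$, and for $\kappa\geq9$ we have $2^\kappa\geq32\kappa+16$. The even numbers for which it fails are those listed in~\eqref{eq:left}.

\begin{corollary}\label{co:finite}
If $n$ is not one of the $40$ numbers in~\eqref{eq:left}, then there are finitely many EKP quartics in $n$ variables up to linear equivalence.
\end{corollary}

\begin{proof}
There are finitely many reducible ones, by Proposition~\ref{pr:reducible} and the classification of cubics. If there is an irreducible one, then $n$ is even and Theorem~\ref{th:main} applies. A Clifford system $P_1,\dots,P_k$ on $\R^n$ exists only if $2^{\lfloor k/2\rfloor}$ divides $n$. For each $k$ it is an orthogonal representation of a fixed finite group, so there are finitely many up to orthogonal equivalence.
\end{proof}

\section{The estimate}\label{sec:estimate}
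We use two results from topology. The first is the theorem of Kato and Matsumoto~\cite{KM}: if the critical locus of a holomorphic function has codimension $m$, then its Milnor fiber is $(m-2)$-connected. For a form $f$, the Milnor fiber at the origin is diffeomorphic to the hypersurface $\Phi=\{f=1\}$ \cite[\S9]{Mi}.

The second concerns the lens space $\Lambda=S^{2r+1}/\mu_e$, where the group $\mu_e$ of $e$th roots of unity acts on $\C^{r+1}$ by scalars. By~\cite[Corollary 2.7.6]{At2},
\begin{equation}\label{eq:lens}
K^0(\Lambda)=\Z[\lambda]\big/\bigl(\lambda^e-1,\ (1-\lambda)^{r+1}\bigr),
\end{equation}
where $\lambda$ is the line bundle associated with the standard character of $\mu_e$.

\begin{proof}[Proof of Proposition~\ref{pr:estimate}]
We may assume that $m\geq3$. Let $e=4$ and $r=\lfloor(m-1)/2\rfloor$. The space $\Lambda$ has a cell decomposition with one cell in each dimension. Let $\Lambda_0$ be its $2r$-skeleton, and let $\tilde\Lambda_0\subset S^{2r+1}$ be the preimage of $\Lambda_0$. The restriction $K^0(\Lambda)\to K^0(\Lambda_0)$ is injective, because $K^0(\Lambda,\Lambda_0)=\tilde K^0(S^{2r+1})=0$.

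The group $\mu_4$ acts on $\Phi$ by scalars, and it permutes the cells of $\tilde\Lambda_0$ freely. These cells have dimension at most $m-1$, while $\Phi$ is $(m-2)$-connected. Extending over one orbit of cells at a time, we obtain an equivariant map $\phi:\tilde\Lambda_0\to\Phi$. The matrices $f''(\phi(z))$ are invertible, and
\[
f''(\phi(\zeta z))=\zeta^2f''(\phi(z)),\qquad\zeta\in\mu_4.
\]
So they define an isomorphism over $\Lambda_0$ from the trivial bundle of rank $n$ to the sum of $n$ copies of $\lambda^2$. Hence $n(1-\lambda^2)=0$ in $K^0(\Lambda_0)$, and therefore in $K^0(\Lambda)$. By~\eqref{eq:lens} there is a polynomial $h\in\Z[\lambda]$ with
\[
n(1-\lambda^2)\equiv(1-\lambda)^{r+1}h(\lambda)\pmod{\lambda^4-1}.
\]
Setting $\lambda=-1$ gives $h(-1)=0$, so that $h=(1+\lambda)h_1$ with $h_1\in\Z[\lambda]$. Setting $\lambda=i=\sqrt{-1}$ then gives
\[
n=(1-i)^rh_1(i).
\]
Taking norms, we see that $2^r$ divides $n^2$. Thus $2^{\lceil r/2\rceil}$ divides $n$, and $\lceil r/2\rceil=\lfloor(m+1)/4\rfloor$.
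\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
The estimate extends to EKP forms of any degree $d\geq3$. If $4$ divides $d$, then the statement and its proof are unchanged. If an odd prime $p$ divides $d$, take $e=p$ and evaluate at a primitive $p$th root of unity $\zeta$. Since $(1-\zeta^{d-2})/(1-\zeta)$ is a unit, $(1-\zeta)^r$ divides $n$ in $\Z[\zeta]$, and so $p^{\lceil r/(p-1)\rceil}$ divides $n$. In each fixed degree $d\geq3$, therefore, the singular locus of an EKP form has codimension $O(\log n)$.
\end{remark}

We end with two examples from the range~\eqref{eq:left}.

\begin{example}\label{ex:56}
The quartic invariant of $E_7$ on $\C^{56}$ is an EKP form, being the relative invariant of a reductive regular prehomogeneous vector space. Its singular locus has codimension $11$ \cite[\S5]{LM}, so Proposition~\ref{pr:estimate} gives exactly the power of $2$ that divides $56$. The singular locus of~\eqref{eq:clifford} contains the common zeros of $k+1$ quadrics. So if this quartic were a Clifford quartic form, we would have $k\geq10$, and $32$ would divide $56$.
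\end{example}

\begin{example}\label{ex:10}
On $\bigwedge^2\C^5$ let $f(\omega)=(\omega\wedge\omega)\cdot(\omega\wedge\omega)$. On the Cartan subalgebra $\{s\,e_1\wedge e_2+t\,e_3\wedge e_4\}$ of $\mathfrak{so}(5,\C)$ we have $f=4s^2t^2$ and $f'=8st\,(t,s)$. It follows by invariance that $f'$ is dominant and that $f(f')$ is a nonzero constant multiple of $f^3$. So $f$ is an EKP form.

Its singular locus is $\{\omega\wedge\omega=0\}$, the cone over the Grassmannian $G(2,5)$, which has codimension $3$ and degree $5$. By B\'ezout's theorem this is not the zero set of three quadrics. A Clifford system on $\R^{10}$ has $k\leq2$, so $f$ is not a Clifford quartic form.

A linear map preserving $f$ up to a scalar preserves $G(2,5)$, so it comes from $GL(5,\C)$, and then from $\C^*\cdot O(5,\C)$. It therefore fixes the nonconstant function $f/(\omega\cdot\omega)^2$. Hence $f$ is not prehomogeneous either.
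\end{example}

Thus a classification for the $40$ values in~\eqref{eq:left} must include forms that are neither Clifford nor prehomogeneous. It remains open, as does the classification in degree five and higher.

\begin{thebibliography}{99}

\bibitem{At1} M. F. Atiyah, \textit{Immersions and embeddings of manifolds}, Topology \textbf{1} (1962), 125--132.

\bibitem{At2} M. F. Atiyah, \textit{K-theory}, Benjamin, New York, 1967.

\bibitem{BvS} R.-O. Buchweitz and D. van Straten, \textit{An index theorem for modules on a hypersurface singularity}, Mosc. Math. J. \textbf{12} (2012), 237--259.

\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, \textit{Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. \textbf{166} (2007), 1--76.

\bibitem{CS} P.-E. Chaput and P. Sabatino, \textit{On homaloidal polynomial functions of degree 3 and prehomogeneous vector spaces}, arXiv:1011.5975.

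\bibitem{Do} I. V. Dolgachev, \textit{Polar Cremona transformations}, Michigan Math. J. \textbf{48} (2000), 191--202.

\bibitem{Ei} D. Eisenbud, \textit{Commutative algebra with a view toward algebraic geometry}, Springer, New York, 1995.

\bibitem{EKP} P. Etingof, D. Kazhdan and A. Polishchuk, \textit{When is the Fourier transform of an elementary function elementary?}, Selecta Math. (N.S.) \textbf{8} (2002), 27--66.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \textit{Analysis on symmetric cones}, Oxford University Press, New York, 1994.

\bibitem{FKM} D. Ferus, H. Karcher and H.-F. M\"unzner, \textit{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem{KM} M. Kato and Y. Matsumoto, \textit{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

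\bibitem{KS} T. Kogiso and F. Sato, \textit{Clifford quartic forms and local functional equations of non-prehomogeneous type}, J. Math. Sci. Univ. Tokyo \textbf{23} (2016), 791--866.

\bibitem{La} J. M. Landsberg, \textit{Differential-geometric characterizations of complete intersections}, J. Differential Geom. \textbf{44} (1996), 32--73.

\bibitem{LM} J. M. Landsberg and L. Manivel, \textit{The projective geometry of Freudenthal's magic square}, J. Algebra \textbf{239} (2001), 477--512.

\bibitem{Mi} J. Milnor, \textit{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{PR} L. Pirio and F. Russo, \textit{Extremal varieties 3-rationally connected by cubics, quadro-quadric Cremona transformations and rank 3 Jordan algebras}, arXiv:1109.3573.

\bibitem{We} D. Wei, \textit{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

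\end{thebibliography}

\end{document}
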